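\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bS}{{\bf S}}
\newcommand{\Tr}{\mathop{\rm Tr}}

\begin{document}

\title{The exact annealed positions of weak ferromagnetic bonds\\
in a 2D quantum antiferromagnet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We minimize the exact ground--state energy of a square lattice Heisenberg
antiferromagnet over all positions of a concentration $c\le 1/2$ of
sufficiently weak ferromagnetic (FM) bonds, frustrated arrangements included.
We show that (i) the system separates into undoped antiferromagnet and a
crystal of $2\times2$ singlet plaquettes that holds the FM bonds, and
(ii) every periodic arrangement with $0<c<1/2$ has a strictly higher energy
density. This includes the stripe arrays predicted by Salem and Gooding from
spin--wave theory. No expansion in $1/S$ is made. The proof assumes two
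inequalities for the energies of the undoped square lattice and two--leg
ladder. Published energies satisfy them for $1/2\le S\le 5/2$, and we prove
them for $S\ge50$.
\end{abstract}

The holes in ${\rm La_2CuO_{4+\delta}}$ are supplied by interstitial oxygen,
which can diffuse, so that the disorder in this compound is annealed
\cite{wells}. A hole localized on an in--plane oxygen makes the exchange
between the two adjacent copper spins ferromagnetic (FM) \cite{aharony}.
Together these facts pose a simple model problem: if a fixed number of FM bonds
of strength $K$ may move freely through an antiferromagnet (AFM) with exchange
$J$, where do they go?

Salem and Gooding (SG) \cite{sg} showed that infinitely many arrangements are
unfrustrated, and hence degenerate, for classical spins. They compared a few of
these in linear spin--wave theory near $c=0.1$. They concluded that evenly
spaced stripes of width $W=1$ are the ground state for $K<J$, and that FM and
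AFM regions separate completely for $K>J$. Pryadko, Kivelson and Hone
\cite{pkh} later found that spin waves induce an attraction between distant
static hole clusters or stripes. This destabilizes sufficiently dilute ordered
arrays, but does not say what replaces them. We know of no work that carries
out the minimization over all arrangements, in spin--wave theory or beyond it.
In this report we do so for the full quantum model at small $K/J$.

We set $J=1$ and place spins of length $S$ on an $L\times L$ torus, with
$N=L^2$ sites and $L\ge8$ a multiple of 4. For a bond $b=(ij)$ write
$h_b=\bS_i\cdot\bS_j$. An arrangement is any set $\omega$ of $n_F=2cN$ bonds,
and $E(\omega)$ is the lowest eigenvalue of
\begin{equation}
H=\sum_{b\notin\omega}h_b-K\sum_{b\in\omega}h_b .
\end{equation}
Below, $C$ and the constants in $O(\cdot)$ depend only on $S$ unless otherwise
stated. Every periodic pattern that we use has, on the torus, $N$ times its
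bulk energy per site up to $O(L)$, as one sees by cutting the boundary bonds.

The {\em degree} $d_i$ of a site is its number of AFM bonds. An {\em isolated
plaquette} is a unit square of AFM bonds whose four sites have degree 2. An FM
bond is {\em matched} if it is one of two parallel bonds joining two isolated
plaquettes that face each other. Let $n_U$ count the FM bonds that are not
matched. Let $n_D$ count the {\em defect sites}, those that neither have degree
4 nor lie in an isolated plaquette. The {\em plaquette crystal} is the square
array of isolated plaquettes that fills the lattice. It has $c=1/2$, and we
call its energy per site $e_P(K)$. In the language of SG it consists of crossed
$W=1$ stripes packed as closely as possible.

For $d=0,\dots,4$, let $-\phi_d$ be the ground--state energy per site of a free
spin, a dimer, a single plaquette, the infinite two--leg ladder and the
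infinite square lattice, respectively. Thus $\phi_0=0$, $\phi_1=S(S+1)/2$ and
$\phi_2=S^2+S/2$. The only input that we need is
\begin{equation}\label{hyp}
\phi_4>2S^2+\frac{S}{2S+2},\qquad
\Delta\equiv\phi_4+\phi_2-2\phi_3>0 .
\end{equation}
These conditions involve neither $K$ nor $\omega$, and we verify them after the
proof.

\medskip\noindent{\bf Theorem.} {\em Assume (\ref{hyp}). There are positive
constants $\kappa$, $\delta$ and $C$, depending only on $S$, such that for
$0\le K\le\kappa$ every arrangement obeys
\begin{equation}\label{main}
\begin{gathered}
E(\omega)\ \ge\ N e(c)+\delta\,(n_D+K^2n_U)-CL,\\
e(c)=-(1-2c)\,\phi_4+2c\,e_P(K).
\end{gathered}
\end{equation}
For each $c\le1/2$ some arrangement has $E(\omega)\le Ne(c)+CL$.}
\medskip

Thus $e(c)$ is the exact annealed energy per site. For $S=1/2$ we will find
$e_P=-\frac12-\frac{67}{576}K^2+O(K^3)$. At fixed $0<K\le\kappa$, the theorem
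forces $n_D$ and $n_U$ to be of order $L$ at most in any minimizer. Apart from
that many sites, a fraction $2c$ of the lattice is then perfect plaquette
crystal and the rest is undoped.

It also follows that no periodic arrangement with $0<c<1/2$ is optimal. If such
an arrangement had only matched FM bonds, each of its isolated plaquettes would
face four others, and the crystal would fill the lattice. Hence its $n_U$ is
proportional to $N$, and (\ref{main}) gives a strictly higher energy density.

Our main tool is reflection positivity \cite{dls} in the form of a chessboard
estimate \cite{fils}. Lieb and Nachtergaele \cite{ln} used it to optimize the
couplings of spin--Peierls models, noting that their argument is not confined
to one dimension. It has also been applied to Ising stripes \cite{gll} and to
annealed site dilution \cite{kl}, and the plaquette pattern is familiar from
the 2D spin--Peierls problem \cite{th}. Two obstacles are particular to the
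present problem. The reflection inequality does not apply across an FM bond,
and at $K=0$ the chessboard bound takes the same value for many competing
shapes. We therefore first solve the case $K=0$ with an energy penalty for
every defect site, and then restore $K$.

We begin with Anderson's bound \cite{anderson}. If ${\bf B}$ is the sum of $n$
spins other than $\bS_i$, then
\begin{equation}\label{star}
\bS_i\cdot{\bf B}\ge-S(nS+1).
\end{equation}
Equality requires that ${\bf B}$ have its maximal length $nS$ and that
$\bS_i+{\bf B}$ have length $(n-1)S$. Call a set of spins {\em aligned} if its
total spin is maximal. This means that the state is symmetric under all
permutations of the set's spin--$\frac12$ constituents. So the union of two
overlapping aligned sets is aligned, and all members of an aligned set have the
same correlation with any outside spin. With
$t_{ij}=-\langle\bS_i\cdot\bS_j\rangle$, Eq.~(\ref{star}) then gives
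\begin{equation}\label{mono}
t_{ij}\le S^2+S/n
\end{equation}
whenever $j$ lies in an aligned set of $n$ spins that does not contain $i$.

As a first application,
\begin{equation}\label{strict}
\phi_4<2S^2+S/2 .
\end{equation}
Indeed, the undoped torus has a unique ground state \cite{lm}, so in an
$L\to\infty$ limit of these states every bond has $t_{ij}=\phi_4/2$.
Equation~(\ref{star}) with $n=4$ gives $t_{ij}\le S^2+S/4$. Equality would
align the four neighbours of every site, and hence the six neighbours of two
diagonally adjacent sites. This contradicts (\ref{mono}) with $n=6$.

Next we recall the reflection inequality, in the form that we need. Cut the
torus into a left and a right part along two vertical lines through bond
midpoints. The couplings within each part may have either sign. Suppose that
each cut bond $b=(ij)$ has strength $a_ba_b'$, where the amplitudes
$a_b,a_b'\ge0$ are assigned to its left and right ends. Let $H^l$ describe the
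left part joined to its own mirror image by bonds of strength $a_b^2$, and
define $H^r$ likewise. Then
\begin{equation}\label{rp}
E(H)\ge\tfrac12\left[E(H^l)+E(H^r)\right].
\end{equation}
To see this, rotate the right spins by $\pi$ about the $y$ axis, which turns
each spin matrix into minus its complex conjugate. Regard the ground state as a
matrix $\psi$ with one left and one right index. Its energy is
\[
\Tr\psi\psi^\dagger H_l+\Tr\psi^\dagger\psi H_r
-\sum_{b,\alpha}\Tr\psi^\dagger A\psi B ,
\]
where $H_l$ and $H_r$ are the internal Hamiltonians, $A=a_bS_i^\alpha$ and
$B=a_b'S_j^\alpha$. Put $\psi_l=(\psi\psi^\dagger)^{1/2}$ and
$\psi_r=(\psi^\dagger\psi)^{1/2}$. The singular value decomposition and the
Cauchy--Schwarz inequality give
\[
2\Tr\psi^\dagger A\psi B\le\Tr\psi_lA\psi_lA+\Tr\psi_rB\psi_rB .
\]
Since $\psi_l$ and $\psi_r$ are normalized trial states for $H^l$ and $H^r$,
Eq.~(\ref{rp}) follows.

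Now slice the torus into an even number $m$ of vertical strips, joined only by
bonds of this factorized form. Let $E^s$ be the energy of a ring of $m$
alternately reflected copies of strip $s$, together with its amplitudes. Then
$E\ge m^{-1}\sum_sE^s$. For the proof, minimize $E-m^{-1}\sum_sE^s$ over the
finitely many rings of $m$ strips that can be built from the given strips and
their mirror images. By (\ref{rp}), doubling either half of a minimizer gives
another minimizer. Cutting at the end of a run of alternately reflected copies
of one strip doubles the length of that run, until it fills the ring. The
difference then vanishes, which proves the claim.

Repeating the argument in the other direction gives the chessboard estimate. If
the torus is divided into equal square cells $\Gamma$, an even number along
each side, then
\begin{equation}\label{chess}
E\ \ge\ \mbox{the average over cells of }E^\Gamma ,
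\end{equation}
where $E^\Gamma$ is the energy of the torus filled with reflected copies of
$\Gamma$.

We first apply this at $K=0$, where we write the energy as $E_0(\omega)$. Take
single sites as cells. Give site $i$ an amplitude $v_i\in[0,1]$ on its AFM
bonds and amplitude zero on its FM bonds. Reflection of a site of degree 0, 1,
3 or 4 produces free spins, dimers, two--leg ladders or the full lattice, with
coupling $v_i^2$. A site of degree 2 produces plaquettes or chains, and by
(\ref{star}) the energy per site of a chain is at least $-\phi_2$. Therefore,
in any state,
\begin{equation}\label{weight}
\sum_{(ij)\notin\omega}v_iv_j\,t_{ij}\ \le\ \sum_iv_i^2\,\phi_{d_i}+CL .
\end{equation}
The choice $v_i=1$ already determines the energy at $K=0$ for every $S$ and
$c$, without (\ref{hyp}). It is the lower convex envelope of the five points
$(1-d/4,\,-\phi_d)$, and it is attained by macroscopic regions of the
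corresponding patterns.

From now on assume (\ref{hyp}). Let $\ell_d=\phi_4-(4-d)(\phi_4-\phi_2)/2$ be
the linear function of $d$ that agrees with $\phi_d$ at $d=2$ and $d=4$. Since
$\sum_i(4-d_i)=2n_F$, every arrangement has
\[
\sum_i\ell_{d_i}=N\left[(1-2c)\phi_4+2c\,\phi_2\right].
\]
By (\ref{hyp}) and (\ref{strict}), the three differences
\begin{equation}\label{costs}
\begin{gathered}
\ell_3-\phi_3=\tfrac12\Delta,\qquad
\ell_1-\phi_1=\tfrac12\left(2S^2+\tfrac12S-\phi_4\right),\\
\ell_0-\phi_0=2S^2+S-\phi_4
\end{gathered}
\end{equation}
are positive. Sites of degree 0, 1 and 3 thus cost energy. However, many shapes
other than plaquettes have only sites of degree 2 and 4; a diamond bounded by
staircases is an example. To penalize these we use the freedom in $v_i$.

Take the zero--temperature limit of the Gibbs state at $K=0$. It is
rotationally invariant, so $t_{ij}$ is $3/2$ times its transverse part. After a
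rotation of one sublattice by $\pi$ about $z$, all matrix elements of
$e^{-\beta H}$ are nonnegative, and hence $t_{ij}\ge0$ on every AFM bond.
Define
\[
r_i=\phi_{d_i}-\tfrac12\sum_jt_{ij},
\]
summing over the AFM neighbours of $i$, so that $E_0=\sum_i(r_i-\phi_{d_i})$.
In (\ref{weight}) choose $v_i=1-\xi_i$ with $\xi_i=\max(r_i,0)/\phi_{d_i}$, and
$\xi_i=0$ if $d_i=0$. These numbers lie in $[0,1]$. Expanding, and using
$\phi_d\le\phi_4$, we obtain
\begin{align}
\sum_ir_i&\ge\sum_i\left(2\xi_ir_i-\phi_{d_i}\xi_i^2\right)
+\sum_{(ij)\notin\omega}\xi_i\xi_jt_{ij}-CL\nonumber\\
&\ge\frac1{\phi_4}\sum_i\max(r_i,0)^2-CL .\label{quad}
\end{align}
So every positive $r_i$ costs energy, and negative values elsewhere cannot
compensate for it.

We claim that there is a $\rho>0$, depending only on $S$, with the following
property. {\em Every degree--2 site $i$ outside an isolated plaquette lies
within two AFM bonds of a site that has degree 1 or 3, or has $r\ge\rho$.}
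There are finitely many local geometries, and the $r$'s are continuous
functions of a density matrix on a bounded number of sites. By compactness it
suffices to rule out that all sites within two AFM bonds of $i$ have degree 2
or 4 and have $r\le0$.

Suppose that they do. A degree--2 site with $r\le0$ saturates (\ref{star}). Its
two neighbours are then aligned, the three spins have a total spin ${\bf T}$ of
length $S$, and both bonds have $t=S^2+S/2$. There are two cases.

(a) Site $i$, or a degree--2 neighbour of it, is joined to a site $j$ of degree
4. By the projection theorem, $\bS_j$ acts within the three--spin multiplet
just described as $\alpha{\bf T}$, where
\[
\alpha=\frac{\bS_j\cdot{\bf T}}{S(S+1)}=\frac{2S+1}{2S+2}.
\]
The other three neighbours of $j$ lie outside this trimer, because the lattice
is bipartite. By (\ref{star}) they contribute at most $\alpha S(3S+1)$ to
$\sum_kt_{jk}$. Thus
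\[
\sum_kt_{jk}\le S^2+\frac S2+\alpha S(3S+1)=4S^2+\frac S{S+1},
\]
and the first inequality of (\ref{hyp}) gives $r_j>0$, a contradiction.

(b) Otherwise $i$ is the middle of a path $j',j,i,k,k'$ of degree--2 sites. We
have $j'\ne k'$, since $i$ is not in an isolated plaquette. The pairs
$\{j',i\}$ and $\{i,k'\}$ are aligned, so $\{j',i,k'\}$ is aligned.
Equation~(\ref{mono}) gives $t_{ij}\le S^2+S/3$, which contradicts
$t_{ij}=S^2+S/2$. The claim is proved.

At most 13 sites lie within two bonds of a given site. Combining the claim with
(\ref{costs}) and (\ref{quad}), we find
\begin{equation}\label{zero}
E_0(\omega)\ge-N\left[(1-2c)\phi_4+2c\,\phi_2\right]+\delta_0n_D-CL ,
\end{equation}
where $13\,\delta_0$ is the smallest of $\rho^2/\phi_4$ and the three numbers
(\ref{costs}).

One degeneracy survives at $K=0$: the plaquettes may be packed in any way, for
instance like bricks in a wall. It is lifted at order $K^2$, and we need a form
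of perturbation theory that is uniform in the system size. A plaquette has the
Hamiltonian $H_p=(\bS_1+\bS_3)\cdot(\bS_2+\bS_4)$, with a unique singlet ground
state of energy $E_p$ and a gap of 1. Acting on the singlet,
$(S_1^z+S_3^z)/2$ creates an excitation of energy 1, and $(S_1^z-S_3^z)/2$ one
of energy $2S+1$. Their weights are $w=S(2S+1)/6$ and $S/6$. The correlation
functions $G_j(\tau)=\langle S_1^ze^{-\tau(H_p-E_p)}S_j^z\rangle$ are therefore
\[
G_1=we^{-\tau}+\tfrac16Se^{-(2S+1)\tau},\qquad G_2=-we^{-\tau}.
\]
Put $\chi_j=3\int_0^\infty G_j^2\,d\tau$. Then $\chi_2=S^2(2S+1)^2/24>0$. For
$S=1/2$ we have $\chi_1=43/576$ and $\chi_2=24/576$.

Consider any set of isolated plaquettes joined by FM bonds with strengths
$0\le K_b\le K\le1$. We show that in any ground state
\begin{equation}\label{pert}
\langle h_b\rangle=2\chi_1K_b+2\chi_2K_{\bar b}+O(K^2),
\end{equation}
uniformly in the set. Here $\bar b$ is the other bond joining the same two
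plaquettes, and its term is absent if $b$ is unmatched.

Let $q_p$ be the probability that plaquette $p$ is excited. Resetting $p$ to
its singlet cannot lower the energy, and it makes the expectation of every FM
bond at $p$ vanish. Hence
\[
q_p\le\langle H_p-E_p\rangle\le\sum_{b\ {\rm at}\ p}K_b|\langle h_b\rangle|
\le CK\sqrt{q_p},
\]
so $q_p=O(K^2)$. On any bounded number of plaquettes the state is thus within
$O(K)$, in trace norm, of the product of singlets $|0\rangle$.

Let $\Pi$ project onto the singlets of the two plaquettes joined by $b$. Let
$R$ be the inverse of their excitation energy on the range of $1-\Pi$, with
$R\Pi=0$. Put $Q=Rh_b\Pi-\Pi h_bR$. Because $\Pi h_b\Pi=0$,
\[
h_b=\Big[\sum_pH_p\,,\,Q\Big]+(1-\Pi)h_b(1-\Pi).
\]
The last term has expectation $O(K^2)$. The identity $\langle[H,Q]\rangle=0$
then gives
\begin{align*}
\langle h_b\rangle&=\sum_{b'}K_{b'}\langle[h_{b'},Q]\rangle+O(K^2)\\
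&=\sum_{b'}K_{b'}\langle0|h_{b'}Rh_b+h_bRh_{b'}|0\rangle+O(K^2),
\end{align*}
where $b'$ runs over the at most 16 FM bonds touching the two plaquettes. The
matrix element is $2\chi_1$ for $b'=b$ and $2\chi_2$ for $b'=\bar b$. It
vanishes otherwise, since $b'$ then touches a third singlet. This proves
(\ref{pert}).

Integrating (\ref{pert}) with the Hellmann--Feynman theorem shows that an
unmatched bond lowers the energy by $\chi_1K^2+O(K^3)$. Bonds present in
matched pairs lower it by $(\chi_1+\chi_2)K^2+O(K^3)$ each. The crystal has one
FM bond per site, so
\begin{equation}\label{gamma}
\gamma\equiv-\phi_2-e_P(K)=(\chi_1+\chi_2)K^2+O(K^3).
\end{equation}

We can now treat $K>0$. At most $4n_D$ FM bonds touch a defect site, and each
contributes at least $-KS^2$. Once these are removed, every remaining FM bond
joins two isolated plaquettes. Therefore
\begin{equation}\label{split}
E(\omega)\ge E_0(\omega)-4S^2Kn_D+E_1 ,
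\end{equation}
where $E_1$ is the shift that the remaining bonds produce in the ground--state
energy of the plaquettes. Removing the unmatched ones among them raises $E_1$
by at most $(\chi_1K^2+CK^3)n_U$.

We cannot simply apply perturbation theory to the matched bonds, since an error
$K^3N$ would spoil (\ref{main}). Instead we use (\ref{chess}) a second time.
Sort the plaquettes into four classes by the parities of the coordinates of
their lower left corners. Matched bonds join plaquettes of the same class, so
the classes are now independent. Complete each class to a full square array by
adding uncoupled auxiliary plaquettes, which does not change its energy shift.
As cells take the $2\times2$ squares that contain one site from each of four
plaquettes. All bonds between cells are then AFM, and each matched bond lies
inside a cell.

A cell with $k$ matched bonds reflects into an array with $kN/4$ FM bonds, all
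in matched pairs. Hence
\[
E^\Gamma=-N\left(\phi_2+\tfrac14k\gamma\right)+O(L)+
\begin{cases}0,&k=0\mbox{ or }4,\\ O(K^3N),&k=1,2,3.\end{cases}
\]
In a cell with $0<k<4$, some matched bond of the class shares a site with a
side of the cell that is not such a bond. That side leaves an isolated
plaquette of $\omega$, so it is an unmatched FM bond of $\omega$. Each bond
borders two unit squares, and each unit square is a cell for just one class.
There are therefore at most $2n_U$ such cells in all. Summing (\ref{chess})
over the classes and using (\ref{gamma}) gives
\begin{align}
E_1&\ge-\gamma(n_F-n_U)-(\chi_1K^2+CK^3)n_U-CL\nonumber\\
&\ge-\gamma n_F+(\chi_2K^2-C'K^3)\,n_U-CL .\label{shift}
\end{align}

Equations (\ref{zero}), (\ref{split}) and (\ref{shift}), with $n_F=2cN$, yield
(\ref{main}) for
\[
\kappa=\min\left(1,\ \frac{\delta_0}{8S^2},\ \frac{\chi_2}{2C'}\right),
\qquad \delta=\tfrac12\min(\delta_0,\chi_2).
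\]
For the upper bound, fill a slab of width $2cL+O(1)$ with the crystal, leave
the rest undoped, and alter $O(L)$ bonds to obtain the required $n_F$. This
completes the proof of the theorem.

It remains to examine (\ref{hyp}). Table~I lists published energies
\cite{rx,sandvik} for $S\le5/2$, and both inequalities hold in every case. For
the cuprate value $S=1/2$, the bound $\phi_4\ge0.668047$ has been rigorously
certified \cite{chadha}. It implies the first inequality and reduces the second
to $\phi_3<0.584$. The density--matrix renormalization group value is
$\phi_3=0.578043140180$ \cite{rx}. This is a numerical estimate and not a
certified bound, so for $S\le5/2$ our conclusion rests on published numerical
input.

For large $S$ no such input is needed. To bound $\phi_4$ we use a trial state
made with commuting two--spin rotations, as in Ref.~\cite{anshu}. Rotate one
sublattice so that $h_b=-S_i^xS_j^x+S_i^yS_j^y-S_i^zS_j^z$, with $i$ always on
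the first sublattice. Act on the fully polarized state with
$\exp(-2ix\sum_bS_i^xS_j^y)$, where $x>0$. Each spin is rotated through an
angle proportional to the sum of one component of its four neighbours. In the
polarized state $\langle e^{2ixS^x}\rangle=\cos^{2S}x$, and likewise for $S^y$.
It follows that
\[
\langle S_i^z\rangle=S\cos^{8S}x,\qquad
\langle S_i^xS_j^x-S_i^yS_j^y\rangle=2S^2\tan x\,\cos^{8S}x .
\]
Now use $(S-S_i^z)(S-S_j^z)\ge0$, $\tan x\ge x$ and $\cos^{8S}x\ge1-4Sx^2$. At
$x=1/(8S)$ these give $\langle h_b\rangle\le-S^2-S/8+1/64$, so
\begin{equation}\label{phi4}
\phi_4\ge2S^2+S/4-1/32 .
\end{equation}

To bound $\phi_3$ we use an uncertainty relation, in the spirit of
Ref.~\cite{ps}. On a periodic ladder of even length, again with $i$ on the
first sublattice, define
\[
{\bf u}_b=\bS_i+\bS_j,\qquad {\bf w}_b=\bS_i\times\bS_j,\qquad
y_b=q^2+h_b\ge0,
\]
where $q^2=S(S+1)$. The spin algebra gives
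\begin{gather*}
{\bf u}_b^2=2y_b,\qquad
{\bf w}_b^2=q^4-h_b^2-h_b\le q^2(2y_b+1),\\
\sum_\alpha[u_{b'}^\alpha,w_b^\alpha]=2iM_{b'b}\,h_b .
\end{gather*}
Here $M=D\sigma D^T$, where $D$ is the unsigned bond--site incidence matrix and
$\sigma=\pm1$ labels the sublattices. Let $Y=-{\rm sgn}\,M$ and
${\bf O}={\bf u}+iY{\bf w}/q$. Since $Y^2\le1$,
\begin{align*}
0\le\sum_b{\bf O}_b^\dagger\cdot{\bf O}_b
&\le\sum_b\left({\bf u}_b^2+\frac{{\bf w}_b^2}{q^2}
+\frac2q|M|_{bb}\,h_b\right)\\
&\le\sum_b\left[\Big(4+\frac4q\Big)y_b+1-2q|M|_{bb}\right].
\end{align*}
The last step uses $|M|_{bb}\le\sqrt{(M^2)_{bb}}=2$.

The nonzero eigenvalues of $M$ are those of $\sigma(3+{\cal A})$, where
${\cal A}$ is the adjacency matrix. The square of this matrix is
$9-{\cal A}^2$, and ${\cal A}$ has eigenvalues $2\cos k\pm1$. In a long ladder
the average of $|M|_{bb}$ therefore tends to $2\mu$, where
\[
\mu=\frac1{3\pi}\int_0^\pi\!\sqrt{9-(1+2\cos k)^2}\,dk
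=\frac2{3\pi}\left[\sqrt6+\ln(\sqrt2+\sqrt3)\right]=0.76303\ldots
\]
The average $\bar y$ of $\langle y_b\rangle$ then obeys
\[
\bar y\ge\Big(\mu q-\frac14\Big)\Big(1-\frac1q\Big)\ge\mu S-\frac\mu2-\frac14 ,
\]
where we used $q+1/(4q)\ge S+1/2$ and $\mu<1$. Hence
\begin{equation}\label{phi3}
\phi_3=\tfrac32(q^2-\bar y)\le\tfrac32S^2+0.3555\,S+0.95 .
\end{equation}
Equations (\ref{phi4}) and (\ref{phi3}) give $\Delta\ge0.039\,S-1.932$. Both
parts of (\ref{hyp}) therefore hold for all $S\ge50$.

We have not evaluated $\kappa$, and the value that our proof would give is
small. The stripes of SG can, however, be excluded over an explicit range. In
an array of parallel $W=1$ stripes, both ends of every FM bond have degree 3.
Equation~(\ref{weight}) with $v_i=1$ gives
\[
E(\omega)\ge-\sum_i\ell_{d_i}+(\Delta-KS^2)\,n_F-CL .
\]
Our two--phase state has energy at most $-\sum_i\ell_{d_i}+CL$, because
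$e_P\le-\phi_2$. It thus beats every such array, whatever the spacings, when
$K<\Delta/S^2$. For $S=1/2$ this means $K/J<0.053$.

A weaker statement holds at every $K$, with errors that now depend on $K$. Take
as strips the pairs of columns joined by a stripe and the remaining single
columns, deleting one stripe if the number of strips is odd. The strip
inequality above gives
\[
E\ge N[-(1-4c)\phi_4+4c\,e_L(K)]-O(L),
\]
where $e_L$ is the energy per site of $W=1$ stripes at spacing 2. Spreading the
stripes out is thus never better than packing them together, in agreement with
the attraction found in Ref.~\cite{pkh}.

The two--phase state also wins within the approximation of SG, at the smallest
coupling that they tabulated. For an unfrustrated arrangement with classical
spin directions $\sigma_i=\pm1$, the linear spin--wave energy is
\[
-S(S+1)\sum_b|J_b|+\frac S2\Tr\big|\Lambda^{1/2}\sigma\Lambda^{1/2}\big| ,
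\]
where $\Lambda$ is the lattice Laplacian weighted by the magnitudes $|J_b|$ of
the couplings. Inserting any orthonormal basis $|a\rangle$ after $\sigma$ and
using the triangle inequality bounds the trace by
$\sum_a(\langle a|\Lambda|a\rangle
\langle a|\sigma\Lambda\sigma|a\rangle)^{1/2}$.

For the crystal, take Bloch sums of the four plaquette modes with parities
$s_x,s_y=\pm1$. The two diagonal elements are then
\[
2+2K\mp(s_x+s_y)-K(s_x\cos k_x+s_y\cos k_y).
\]
Consequently the spin--wave energy per site of the crystal is at most
$-S^2(1+K)-\frac S4\overline{f(z)}$. Here the bar denotes an average over the
Brillouin zone, and
\[
f(z)=2+z-\sqrt{z(4+z)},\qquad z=K(2-\cos k_x-\cos k_y).
\]
The function $f$ is a series in $1/(2+z)$ with positive coefficients, so its
fourth derivative is positive. The variable $z$ is distributed symmetrically
about $2K$ with variance $K^2$. Taylor's theorem then gives
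$\overline f\ge f(2K)+\frac12K^2f''(2K)$, which exceeds $1.3094$ at $K=0.1$.
The undoped lattice has spin--wave energy $-2S^2-0.31589\,S$. At $S=1/2$ and
$c=K=0.1$, the two--phase state therefore has an energy per site of at most
\[
-0.455-\tfrac12\left(0.8\times0.31589+0.2\times\tfrac14\times1.3094\right)
<-0.6140 .
\]
The lowest energy reported by SG at these parameters is $-0.6136$, for stripes.

In conclusion, given (\ref{hyp}), we have determined the annealed ground state
of weak FM bonds in the quantum square lattice AFM for all $c\le1/2$. The bonds
do not form a dilute stripe array. They condense into a plaquette crystal of
local concentration $1/2$, leaving the rest of the plane undoped. We have not
verified (\ref{hyp}) for $3\le S<50$. The optimal arrangement for $K>\kappa$,
including the complete phase separation that SG propose at large $K/J$, remains
an open problem.

\begin{table}[ht]
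\noindent Table I: The quantities entering (\ref{hyp}), in units of $J$. The
ladder values $\phi_3$ are from Ref.~\cite{rx}. The square lattice values
$\phi_4$ are from quantum Monte Carlo \cite{sandvik} for $S=1/2$, and from the
less precise extrapolations in ladder width of Ref.~\cite{rx} otherwise. For
$S=2$ and $5/2$, the bound (\ref{phi4}) may be used in place of the latter.
\begin{center}
\begin{tabular}{cccccc}
\hline\hline
$S$ & $\phi_2$ & $\phi_3$ & $\phi_4$ & $2S^2+S/(2S+2)$ & $\Delta$\\
\hline
1/2 & 0.5 & 0.578043 & 0.669442 & 0.666667 & 0.01336\\
1   & 1.5 & 1.878373 & 2.327    & 2.25     & 0.070\\
3/2 & 3   & 3.930067 & 4.97     & 4.8      & 0.11\\
2   & 5   & 6.73256  & 8.62     & 8.333    & 0.15\\
5/2 & 7.5 & 10.2852  & 13.2     & 12.857   & 0.1\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

\end{document}
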